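\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\mathsf n}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2.}}
\numberwithin{equation}{section}

\begin{document}

\title{First order local minimal-time Mean Field Games on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

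\begin{abstract}
We study the deterministic Mean Field Game in which agents try to reach an exit in minimal time, with a speed bounded by a function of the density at their own position, such as $1-\rho$. This game has no noise, no smoothing in the interaction, and no monotonicity. We prove that it has an equilibrium on every finite network, for every measurable initial density bounded away from the jam density. The density is an entropy solution along the edges, junctions have no buffer, queues propagate backward through them, and the network is emptied in finite time. The main difficulty is that the junction conditions are not stable under weak convergence. We show that the optimality of the routes restores strong compactness, by an induction which starts from the last agents to leave. On an interval, we also prove that the equilibrium is unique and that all equilibria of the second order game of Ducasse, Mazanti, and Santambrogio converge to it as the noise vanishes.
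\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean Field Games (MFGs), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e, and Caines \cite{HMC}, describe Nash equilibria among a continuum of negligible agents by coupling a backward Hamilton--Jacobi equation with a forward continuity equation. Existence of equilibria usually comes from a smoothing interaction, from noise, or from a variational or monotone structure (see \cite{Car,GU} for first order games with local coupling). This paper is about a model with none of these features.

In the \emph{minimal-time MFGs} of Mazanti and Santambrogio \cite{MS}, each agent wants to leave a domain as early as possible, and the crowd acts by limiting its speed. When the limit is a function $\kappa$ of the density at the position of the agent, the density $\rho$ and the value function $\varphi$ should solve
\begin{equation}\label{MFG0}
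\left\{\begin{aligned}
&\partial_t\rho-\nabla\cdot\Big(\rho\kappa(\rho)\frac{\nabla\varphi}{|\nabla\varphi|}\Big)=0,\\
&-\partial_t\varphi+\kappa(\rho)|\nabla\varphi|-1=0,
\end{aligned}\right.
\end{equation}
with $\rho(0)=\rho_0$ and $\varphi=0$ at the exits. For $\kappa(\rho)=(1-\rho)_+$ this is the version of Hughes' model \cite{Hug,Survey} in which pedestrians anticipate the motion of the crowd. The Hamiltonian is linear along rays and its slope depends on $\rho$, so the monotonicity condition for MFGs with congestion \cite{AP} fails.

Two regularizations of \eqref{MFG0} have been analyzed. In \cite{MS} the speed depends on an average of the density. Ducasse, Mazanti, and Santambrogio \cite{DMS} keep the local dependence and add a Brownian noise. They prove existence and describe the long-time behavior for
\begin{equation}\label{MFGnu}
\left\{\begin{aligned}
&\partial_t\rho-\nu\Delta\rho-\nabla\cdot\Big(\rho\kappa(\rho)\frac{\nabla\varphi}{|\nabla\varphi|}\Big)=0&&\text{in }\R_+\times\Omega,\\
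&-\partial_t\varphi-\nu\Delta\varphi+\kappa(\rho)|\nabla\varphi|-1=0&&\text{in }\R_+\times\Omega,\\
&\rho(0)=\rho_0,\qquad \rho=\varphi=0\ \text{ on }\R_+\times\partial\Omega,
\end{aligned}\right.
\end{equation}
and they point out the lack of general results for \eqref{MFG0} itself. Two questions are therefore natural. Does \eqref{MFG0} have physically admissible equilibria? Are these selected by \eqref{MFGnu} as $\nu\to0$?

We answer the first question on every finite network of corridors or roads, with any number of exits, cycles, and junctions of any degree. The flux $f(\rho)=\rho\kappa(\rho)$ is uniformly concave and may depend on the edge. Theorem~\ref{ThmNetwork} provides an equilibrium whose density satisfies the entropy condition on the edges and the usual demand--supply conditions at the junctions, with no smallness or regularity assumption on $\rho_0$. Speeds stay bounded from below and everybody leaves in finite time. We answer the second question when $\Omega$ is an interval. By Theorem~\ref{ThmViscosity}, the equilibrium is then unique and explicit, and every family of solutions of \eqref{MFGnu} converges to it strongly. We do not treat open sets in dimension $d\geq2$, and we prove neither uniqueness nor the vanishing viscosity limit on a general network.

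First order MFGs on networks with non-local costs are studied in \cite{AMMT}, but the closest results belong to traffic theory. There, our problem is known as the dynamic user equilibrium with spillback for the Lighthill--Whitham--Richards model, with a single destination. Bressan and Han \cite{BH} construct equilibria when queues take no room and thus never block the roads upstream. Once they do, the Cauchy problem at a junction with rough turning fractions can be ill posed \cite{BY}, and this has been identified as a serious obstacle to the existence of equilibria \cite[Section~2.3]{BHu}. Bressan and Nguyen \cite{BN} avoid it by placing a buffer at each junction; these works also allow several destinations and a choice of departure time. The limit of a vanishing buffer is studied in \cite{BNo} for Riemann data. Han, Piccoli, and Friesz \cite{HPF} prove a continuity property of travel times, and the absence of gridlock in finite time, for networks made of simple merges and diverges. Finally, Sering and Vargas Koch \cite{SV} extend the Nash flows over time of \cite{KS,CCL} to a fluid queue model with spillback and backward waves. Their model has a single source with constant inflow, and the equilibrium is built from phases with constant flow rates. Our junction conditions are essentially theirs. Their construction does not apply here, since a strictly concave flux produces rarefaction waves and our data are only measurable. To our knowledge, Theorem~\ref{ThmNetwork} is the first existence result for such fluxes on a general network with spillback and without buffers.

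Let us describe the difficulty. A junction may hold agents back only if some outgoing edge is saturated. If two outgoing edges are saturated in rapid alternation, neither is saturated in the weak limit, although the queue persists. A fixed-point argument in a weak topology, like that of \cite{DMS}, therefore loses the junction condition. We show that such oscillations cannot occur at equilibrium. Label each agent by its final exit time. The distribution of labels entering an edge is then the distribution which leaves it at a later time, so compactness downstream gives compactness of the turning fractions upstream. One-sided bounds on demands and supplies carry this compactness across the junction, and finitely many steps cover the whole evolution. We borrow the use of buffers and of the Lax--Hopf formula from \cite{BN}, and the description of an equilibrium by static acyclic flows from \cite{KS}. Geometric lower bounds along chains of blocked edges appear in \cite{HPF,SV}. The propagation of compactness seems to be new.

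Section~\ref{SecPrelim} collects what we need on a single edge. Section~\ref{SecNetwork} defines equilibria on a network and proves their existence, first with small buffers and then without. Section~\ref{SecViscosity} deals with uniqueness and with the limit $\nu\to0$.

\section{Preliminary results}\label{SecPrelim}

Throughout the paper, an edge has a length $L>0$, a jam density $R>0$, and a flux $f$ such that
\begin{equation}\label{HypF}
f\in C^2([0,R]),\qquad f(0)=f(R)=0,\qquad f''<0\ \text{ on }[0,R].
\end{equation}
The speed $\kappa(r)=f(r)/r$ is decreasing and Lipschitz. We write $\kappa_0=\kappa(0)$, $\ell=L/\kappa_0$, and $C=\max f=f(\hat r)$. We fix $\bar r\in(\hat r,R)$ and only consider initial densities with $0\leq\rho_0\leq\bar r$.

\subsection{The conservation law}

An \emph{entropy solution} is a function $\rho:(0,\infty)\times(0,L)\to[0,R]$ which solves $\partial_t\rho+\partial_xf(\rho)=0$ and satisfies Kruzhkov's inequalities in this open set. It has strong traces at $t=0$, $x=0$, and $x=L$ \cite{Vas,Pan}. Its \emph{demand} and \emph{supply} are
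\[
D(t)=f\big(\min\{\rho(t,L-),\hat r\}\big),\qquad S(t)=f\big(\max\{\rho(t,0+),\hat r\}\big).
\]
They bound the outflow and the inflow from above. We denote by $\rho_*(t,x)$ the essential lower limit of $\rho$ at $(t,x)$.

We represent solutions by the Lax--Hopf formula. For $t\geq0$ and $z\in\R$, let
\[
g(t,z)=\max_{0\leq r\leq R}\big(tf(r)-zr\big).
\]
Away from the origin the maximizer $r$ is unique and locally Lipschitz, $\nabla g=(f(r),-r)$, and $\hat r-r$ has the sign of $z$. The function $g$ is convex and subadditive, and subadditivity is strict for two non-zero vectors with different maximizers. Moreover $g(t,0)=Ct$, $g(t,z)\geq\max\{0,-Rz\}$, and $g(t,z)=0$ if and only if $z\geq\kappa_0t$.

Fix $\bar C>0$ and $\lambda\in(0,1]$. The \emph{data} are $\rho_0$, a rate $p\in L^\infty(\R_+;[0,\bar C])$ at which agents arrive at $x=0$, and the fraction $\Lambda\in L^\infty(\R_+;[\lambda,1])$ of the capacity which is available at $x=L$. Convergence of data always means weak-$*$ convergence. Set
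\[
N_0(x)=\int_x^L\rho_0,\qquad M(t)=N_0(0)+\int_0^tp .
\]
We index the possible starting points $\omega(\zeta)$ of an agent by the time $\zeta\geq0$ at which it would reach $L$ on an empty edge, and we call $\rk(\zeta)$ its \emph{rank}:
\[
\begin{aligned}
\omega(\zeta)&=(0,L-\kappa_0\zeta),&\rk(\zeta)&=N_0(L-\kappa_0\zeta)&&\text{if }\zeta\leq\ell,\\
\omega(\zeta)&=(\zeta-\ell,0),&\rk(\zeta)&=M(\zeta-\ell)&&\text{if }\zeta\geq\ell .
\end{aligned}
\]
The function $\rk$ is continuous and non-decreasing. Define successively
\begin{equation}\label{LaxHopf}
\begin{aligned}
F(t,x)&=\min\big\{\rk(\zeta)+g(t-s,x-y)\ :\ (s,y)=\omega(\zeta),\ s\leq t\big\},\\
A(t)&=F(t,L),\qquad Q(t)=\min_{0\leq s\leq t}\Big(A(s)+C\int_s^t\Lambda\Big),\\
N(t,x)&=\min\Big\{F(t,x),\ \min_{0\leq s\leq t}\big(Q(s)+g(t-s,x-L)\big)\Big\},
\end{aligned}
\end{equation}
and let $\rho=-\partial_xN$, $P=N(\cdot,0)$, and $q=Q'$. Thus $N$ is a minimum of \emph{initial}, \emph{entrance}, and \emph{exit terms}, based at points $(0,y)$, $(s,0)$, and $(s,L)$. The difference $M-P$ is the mass waiting in a buffer in front of the edge.

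\begin{proposition}\label{PropArc}
The following properties hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N$ is Lipschitz, is locally semiconcave in $(0,\infty)\times(0,L)$, and satisfies $\partial_tN=f(\rho)$. The function $\rho$ is an entropy solution with initial datum $\rho_0$, inflow $P'$, and outflow $q$.
\item We have $q=\min\{D,C\Lambda\}$ a.e., $P\leq M$, $P(0)=M(0)$, and $P'=S$ a.e.\ on $\{P<M\}$.
\item At a.e.\ point, either $\rho\leq\bar r$ or $f(\rho)\geq C\lambda$. For a.e.\ $t$,
\begin{equation}\label{SupplyBound}
S(t)\geq\min\Big\{f(\bar r),\ C\essinf\{\Lambda(s):Q(s)\leq P(t)-RL\}\Big\},
\end{equation}
where the essential infimum over a null set is $+\infty$.
\item If a sequence of data converges, then $M^k$, $Q^k$, $N^k$ converge locally uniformly to $M$, $Q$, $N$, and
\begin{equation}\label{Liminf}
\liminf_{k\to\infty}D^k\geq D,\qquad\liminf_{k\to\infty}S^k\geq S\qquad\text{a.e.}
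\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{Regularity}
Set $g(t,z)=g(0,z)$ for $t<0$. Since $M$ is non-decreasing, the restriction $s\leq t$ can be dropped in $F$. Hence $0\leq A'\leq C$, and then $0\leq Q'\leq C\Lambda$, with $Q'=C\Lambda$ a.e.\ on $\{Q<A\}$. The restriction can therefore be dropped in the exit terms too. Every term solves $\partial_tN=f(-\partial_xN)$, and their gradients are uniformly Lipschitz on compact subsets of $(0,\infty)\times(0,L)$. So $N$ is locally semiconcave, and where it is differentiable its gradient is that of any minimizing term. Semiconcavity is Oleinik's condition for $\rho$, which implies Kruzhkov's. As $N(0,\cdot)=N_0$ and $N(\cdot,L)=Q$, we obtain (i).

\step{2}{Demand and supply}
Let $B(t)$ be the minimum of the initial and exit terms at $(t,0)$. As above, $A$ and $B$ are locally semiconcave on $(0,\infty)$, uniformly in the data, and $B'\leq C$. We claim that, almost everywhere,
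\begin{equation}\label{DS}
D=\begin{cases}C&\text{on }\{Q<A\},\\A'&\text{on }\{Q=A\},\end{cases}
\qquad
S=\begin{cases}C&\text{on }\{P<B\},\\B'&\text{on }\{P=B\}.\end{cases}
\end{equation}
If $Q(t)<A(t)$, only exit terms are minimizing near $(t,L)$, so $\rho\geq\hat r$ there and $D=C$. If $Q(t)=A(t)$, a minimizing term for $A(t)$ gives $N(t,L-h)\leq N(t,L)+\hat rh+o(h)$. Hence $\rho(t,L-)\leq\hat r$ and $D=Q'=A'$ for a.e.\ such $t$. The proof for $S$ is symmetric. Now (ii) follows from \eqref{DS} and from $P(t)=\min\{B(t),\min_{s\leq t}(M(s)+C(t-s))\}$.

The first part of (iv) is clear from \eqref{LaxHopf}. By uniform semiconcavity, $(A^k)'\to A'$ a.e. We always have $D^k\geq(A^k)'$, and $D^k(t)=C$ for large $k$ if $Q(t)<A(t)$. This proves \eqref{Liminf} for $D$, and $S$ is treated in the same way.

\step{3}{Lower bounds}
Let $t>0$ and $0\leq x<L$. Suppose that a minimizing term at $(t,x)$, based at $(s,y)\neq(t,x)$, has maximizer $r>\bar r$. Then $y>x$. It cannot be an initial term, since replacing $y$ by $y-h$ would lower it by at least $(r-\bar r)h+o(h)$. So it is an exit term with $s>0$.

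We have $Q(s)<A(s)$. Otherwise, take a minimizing term for $A(s)$. Its maximizer is at most $\hat r$, and strict subadditivity gives $F(t,x)<N(t,x)$, which is false. Thus $Q'=C\Lambda$ near $s$. Comparing with the exit term based at $(s-h,L)$, we find $Q(s)-Q(s-h)\leq hf(r)+o(h)$, whence
\[
f(r)\geq C\essinf_{(0,s)}\Lambda .
\]
This proves the first part of (iii). When $x=0$ we also have $P(t)\geq Q(s)+RL$. By \eqref{DS}, for a.e.\ $t$ either $S(t)=C$, or $S(t)=f(r)$ for the maximizer $r\geq\hat r$ of a minimizing term at $(t,0)$. This yields \eqref{SupplyBound}.
\end{proof}

\subsection{Travel times}

The time at which an agent starting from $\omega(\zeta)$ leaves the edge is
\[
\tau(\zeta)=\min\{t\geq\zeta: Q(t)\geq\rk(\zeta)\}.
\]

\begin{proposition}\label{PropTau}
The function $\tau$ is finite, non-decreasing, and jointly continuous in $\zeta$ and the data. We have $Q\circ\tau=\rk$, so that $\tau_\#(d\rk)=dQ$. Moreover $\tau(\zeta)-\zeta$ is bounded in terms of the edge, $\lambda$, and an upper bound on $\rk(\zeta)$.
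\end{proposition}

\begin{proof}
For $h>0$ let $\theta(h)=\min\{g(\ell+h,L),C\lambda h\}$, which is positive and tends to $+\infty$ with $h$. We claim that
\begin{equation}\label{Growth}
Q(t+2h)\geq\min\{\rk(\zeta),Q(t)+\theta(h)\}\qquad\text{for }t\geq\zeta .
\end{equation}
The terms of $A(t+h)$ with index $\zeta'\geq\zeta$ are at least $\rk(\zeta)$. If $\zeta'\leq\zeta$, write $\omega(\zeta')=(s,L-z)$. Then $t-s\geq z/\kappa_0$, and convexity and subadditivity give
\[
g(t+h-s,z)-g(t-s,z)\geq g(z/\kappa_0+h,z)\geq g(\ell+h,L).
\]
Hence $A(t+h)\geq\min\{\rk(\zeta),A(t)+\theta(h)\}$. This proves \eqref{Growth} if the minimum defining $Q(t+2h)$ is attained after $t+h$. In the other case, $Q(t+2h)\geq Q(t+h)+C\lambda h$.

Finiteness and the bound on $\tau$ follow from \eqref{Growth}, and monotonicity is clear. Since $Q(\zeta)\leq A(\zeta)\leq\rk(\zeta)$, we have $Q\circ\tau=\rk$. Lower semicontinuity is immediate. For upper semicontinuity, let the data converge and $\zeta^k\to\zeta$, and set $t^k=\max\{\tau(\zeta),\zeta^k\}$. Then $Q^k(t^k)-\rk^k(\zeta^k)\to0$, so \eqref{Growth} gives $\tau^k(\zeta^k)\leq t^k+2h$ for large $k$.
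\end{proof}

\begin{proposition}\label{PropPaths}
Assume that $P=M$, and let $X_n(t)=\max\{x\in[0,L]:N(t,x)\geq n\}$ whenever $M(t)\geq n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $X_n$ is non-decreasing and $\kappa_0$-Lipschitz. On $(0,L)$, the image of the Lebesgue measure by $n\mapsto X_n(t)$ is $\rho(t,x)\,dx$. For a.e.\ value $n=\rk(\zeta)$, the curve $X_n$ starts from $\omega(\zeta)$, moves with speed $\kappa(\rho)$, and reaches $L$ at time $\tau(\zeta)$.
\item If a Lipschitz curve $\gamma$ goes from $\omega(\zeta)$ to $(t,L)$ inside $(0,L)$ and satisfies $\gamma'\leq\kappa(\rho_*)$ a.e., then $t\geq\tau(\zeta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two assertions of (i) follow from $0\leq\partial_tN\leq-\kappa_0\partial_xN$ and $\rho=-\partial_xN$. The endpoints are as stated when $\rk$ and $Q$ take the value $n$ only once, which excludes countably many $n$. For a.e.\ $(t,n)$ with $0<X_n(t)<L$, the function $N$ is differentiable at $(t,X_n(t))$ and $\rho>0$ there. Differentiating $N(t,X_n(t))=n$ gives the speed.

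For (ii), take a time $s$ at which $\gamma$ and $N(s,\gamma(s))$ are differentiable, and let $r=\rho_*(s,\gamma(s))$. The vector $(f(r),-r)$ is a limit of gradients of the semiconcave function $N$, hence a supergradient. So $\frac{d}{ds}N(s,\gamma(s))=r(\kappa(r)-\gamma')\geq0$. It follows that $Q(t)\geq\rk(\zeta)$, and $t\geq\zeta$ because $\gamma'\leq\kappa_0$.
\end{proof}

\subsection{Two convergence lemmas}

\begin{lemma}\label{LemOneSided}
Suppose that $h^k\to h$ weakly-$*$ in $L^\infty$ of a set of finite measure, and that $\liminf h^k\geq h$ a.e. Then $h^k\to h$ in $L^1$.
\end{lemma}

\begin{proof}
Write $|h^k-h|=(h^k-h)+2(h-h^k)_+$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{LemClock}
Let $Z^k:\R_+\to\R_+$ be non-decreasing, equi-Lipschitz, zero at $0$, and constant on $[T,\infty)$, and let $Z^k\to Z$ uniformly. Let $\beta^k,\beta:\R_+\to[0,1]$ be Borel functions vanishing beyond $Z^k(T)$ and $Z(T)$ respectively. Then, for every $t_0\geq0$,
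\[
\int_{t_0}^\infty|\beta^k(Z^k)-\beta(Z)|\,dZ^k-\int_{Z(t_0)}^\infty|\beta^k-\beta|\,dz\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By a change of variables, it suffices to show that $\int|\beta(Z^k)-\beta(Z)|\,dZ^k\to0$. For $\phi$ continuous with compact support, this integral is at most
\[
\|\beta-\phi\|_{L^1}+\int|\phi(Z^k)-\phi(Z)|\,dZ^k+\int|\phi-\beta|(Z)\,dZ^k .
\]
Since $(Z^k)'\to Z'$ weakly-$*$, the upper limit is at most $2\|\beta-\phi\|_{L^1}$, which is arbitrarily small.
\end{proof}

\section{The MFG system on a network}\label{SecNetwork}

A \emph{network} $\Gamma$ is a finite metric graph in which every edge has two distinct endpoints and its own $L,R,f,\bar r$ as in Section~\ref{SecPrelim}. An edge is either one-way or two-way. An \emph{arc} $a=(v,w)$ is an edge together with an allowed direction, from $v$ to $w$, and the two arcs of a two-way edge are denoted by $a$ and $\bar a$. Let $\In(v)$ and $\Out(v)$ be the sets of arcs ending and starting at $v$. Some vertices are \emph{exits} and the others are \emph{junctions}. We assume that an exit can be reached from every vertex by following arcs.

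Given a density $\rho$ on $\R_+\times\Gamma$, a Lipschitz curve $\gamma$ is \emph{admissible} if it respects the one-way edges and $|\gamma'|\leq\kappa(\rho_*)$ at a.e.\ time which it spends inside an edge. Using $\rho_*$ gives a deviating agent the most favorable speed at a discontinuity. The \emph{value function} $\varphi(t,x)$ is the infimum of the time needed to reach an exit from $(t,x)$ along admissible curves.

\begin{definition}\label{DefEq}
A family $(\rho_a)$ indexed by the arcs is an \emph{entropy equilibrium} with initial density $\rho_0$ if the following conditions hold.
\begin{enumerate}[label=(E\arabic*)]
\item Each $\rho_a$ is an entropy solution in the direction of $a$. On a two-way edge, $\rho_a\rho_{\bar a}=0$ a.e. The total density $\rho$, obtained on each edge by adding the densities of its arcs, has initial value $\rho_0$.
\item Let $p_a,q_a,D_a,S_a$ be the inflow, outflow, demand, and supply of $\rho_a$. At an exit $v$, we have $q_a=D_a$ for $a\in\In(v)$ and $p_b=0$ for $b\in\Out(v)$. At a junction $v$, for a.e.\ $t$ there is $\Lambda_v(t)\in[0,1]$ such that
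\begin{gather}
\sum_{a\in\In(v)}q_a=\sum_{b\in\Out(v)}p_b,\label{J1}\\
q_a=\min\{D_a,C_a\Lambda_v\}\quad\text{for all }a\in\In(v),\label{J2}\\
q_a<D_a\text{ for some }a\in\In(v)\ \Longrightarrow\ p_b=S_b>0\text{ for some }b\in\Out(v).\label{J3}
\end{gather}
\item There is a finite measure $\Pi$ on Lipschitz curves, stopped at the exits, whose marginal at each time $t$ is $\rho(t,x)\,dx$ outside the exits, and such that $\Pi$-a.e.\ curve $\gamma$ has two properties. At a.e.\ time before leaving, it moves with speed $\kappa(\rho)$ in the direction of the arc $a$ for which $\rho_a>0$. It reaches an exit at the optimal time $\varphi(0,\gamma(0))<\infty$.
\end{enumerate}
\end{definition}

\begin{remark}
Conditions \eqref{J2} and \eqref{J3} correspond to the fair allocation and no slack conditions of \cite{SV}; rules of this type go back to \cite{Dag}. Competing queues are served in proportion to the capacities of their arcs, and nobody is held back unless an arc in use is saturated. For one incoming and one outgoing arc they give Godunov's flux $\min\{D,S\}$. Without \eqref{J3}, a junction could behave like an arbitrary traffic light. The turning fractions are not prescribed: they result from the choices of the agents.
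\end{remark}

\begin{theorem}\label{ThmNetwork}
On every network, and for every measurable $\rho_0$ with $0\leq\rho_0\leq\bar r$ on each edge, there exists an entropy equilibrium. It satisfies
\[
\kappa(\rho)\geq c\quad\text{a.e.},\qquad\rho(t,\cdot)=0\quad\text{for }t\geq T,
\]
where $c,T>0$ depend only on the network and the bounds $\bar r$. At a.e.\ point where $\rho>0$, the value function is differentiable, $\partial_x\varphi\neq0$, and the second equation of \eqref{MFG0} holds. The first equation holds in the sense of distributions on each edge.
\end{theorem}

The rest of this section contains the proof. We use the constants
\[
\bar C=\sum_aC_a,\qquad c_0=\min_af_a(\bar r_a),\qquad\alpha=c_0/\bar C,\qquad h_*=\min_aR_aL_a,\qquad\ell_*=\min_a\ell_a .
\]
We fix an integer $J$ such that $Jh_*$ exceeds $\sum_aR_aL_a$ times the number of arcs, and we set $\lambda=\alpha^J$.

\subsection{Exit times as labels}

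Let $\mathcal K$ be the set of triples $(\xi,p,\Lambda)$ made of a point $\xi$ on each two-way edge, a rate $p_a\in L^\infty(\R_+;[0,\bar C])$ for each arc, and a function $\Lambda_v\in L^\infty(\R_+;[\lambda,1])$ for each vertex. At an exit $v$ we require $\Lambda_v=1$ and $p_b=0$ for $b\in\Out(v)$. With the weak-$*$ topology, $\mathcal K$ is convex, compact, and metrizable.

A triple gives data on every arc $a=(v,w)$, namely $p_a$, $\Lambda_w$, and the part of $\rho_0$ lying between $\xi$ and $w$ (all of $\rho_0$ on a one-way edge). We add the index $a$ to the objects of Section~\ref{SecPrelim}. For the moment, opposite arcs are treated as separate lanes.

Let $u_v(t)$ be the earliest time at which an exit is reached from $(t,v)$, when an arc $a$ entered at time $s$ is left at time $\tau_a(s+\ell_a)$. Since the $\tau_a$ are non-decreasing, it suffices to consider the finitely many routes without cycles. Hence $u_v$ is non-decreasing and jointly continuous in $t$ and the triple, and $u_v(t)\geq t$, with equality at exits. Setting $U_a=u_w\circ\tau_a$ for $a=(v,w)$, we have
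\[
u_v(t)=\min_{b\in\Out(v)}U_b(t+\ell_b)\qquad\text{at every junction }v.
\]
We call $U_a(\zeta)$ the \emph{label} of the agent starting from $\omega_a(\zeta)$. When it starts at time $0$ from a point $x$ of the edge, we also denote its label by $U_a^0(x)$.

We say that a triple is \emph{balanced} if it satisfies \eqref{J1} and
\begin{align}
&p_b=0\ \text{ a.e.\ on }\{t:U_b(t+\ell_b)>u_v(t)\}&&\text{for every arc }b=(v,w),\label{Route}\\
&U_a^0(\xi)>U_{\bar a}^0(\xi)\ \Longrightarrow\ \xi=w&&\text{for every two-way arc }a=(v,w).\label{Split}
\end{align}
By Propositions~\ref{PropArc} and \ref{PropTau}, balanced triples form a closed subset of $\mathcal K$.

The distribution of the labels of the users of $a=(v,w)$ is the locally finite measure
\[
\mu_a=(U_a)_\#(d\rk_a)=(u_w)_\#(q_a\,dt).
\]
We write $\mu_a=\mu_a^0+\mu_a^1$, according to whether $\zeta\leq\ell_a$ or $\zeta>\ell_a$. For a balanced triple, \eqref{Route} and \eqref{J1} give
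\begin{equation}\label{LabelFlow}
\mu_b^1=(u_v)_\#(p_b\,dt)\ \text{ for }b\in\Out(v),\qquad\sum_{a\in\In(v)}\mu_a=\sum_{b\in\Out(v)}\mu_b^1
\end{equation}
at every junction $v$.

\begin{lemma}\label{LemLabels}
For a balanced triple, each $\mu_a$ has a density bounded by $\bar C$ and total mass at most $\int_\Gamma\rho_0$. There is $T$, depending only on the network and the bounds $\bar r$, such that all $\mu_a$, $p_a$, $q_a$ vanish on $(T,\infty)$.
\end{lemma}

\begin{proof}
Suppose first that some $\mu_a$ has an atom at $s$. For each arc $a=(v,w)$, restrict $q_a\,dt$ to $\{u_w=s\}$. Let $t^*\leq s$ be the largest point in the supports of these measures, and let $a=(v,w)$ be an arc realizing it. Then $w$ is a junction, and $q_a$ has positive integral on $I=\{u_w=s\}\cap(t^*-\ell_*,t^*]$. By \eqref{J1}, so does $p_b$ for some $b=(w,w')$. The image of $p_b\mathbf 1_I\,dt$ by $t\mapsto\tau_b(t+\ell_b)$ is a non-zero part of $q_b\,dt$. By \eqref{Route} it is carried by $\{u_{w'}=s\}\cap(t^*,\infty)$, which contradicts the choice of $t^*$.

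Thus $\mu=\sum_a\mu_a$ has no atoms, and for $\mu$-a.e.\ $s$ each equation $u_v(t)=s$ has at most one solution $T_v(s)$. By \eqref{Route}, for $a=(v,w)$ we have $T_w(s)\geq T_v(s)+\ell_a$ for $\mu_a^1$-a.e.\ $s$. So, for $\mu$-a.e.\ $s$, the arcs with $\frac{d\mu_a^1}{d\mu}(s)>0$ contain no cycle. By \eqref{LabelFlow}, these densities form a static flow with a source $\frac{d\mu_b^0}{d\mu}(s)$ at the end of each arc $b$ and with sinks at the exits. Decomposing this acyclic flow into paths, we get
\[
\mu_a\leq\sum_b\mu_b^0=\sum_{b\text{ ending at an exit}}q_b(s)\,ds\leq\bar C\,ds .
\]
In particular $\rk_a\leq\int_\Gamma\rho_0$. By Proposition~\ref{PropTau}, all travel times are uniformly bounded, so the $\mu_b^0$, and hence the $\mu_a$, are carried by a fixed interval $[0,T]$. The same holds for $p_a$ and $q_a$, because $u_v(t)\geq t$.
\end{proof}

\subsection{Junctions with small buffers}

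We now allow a mass $\e$ to wait in front of each arc. The lower bound $\lambda$ makes travel times continuous, but it might force agents into an arc which is already full. An important point in the next proof is that this does not happen.

\begin{proposition}\label{PropBuffer}
For every $\e>0$ there is a balanced triple such that $0\leq M_b-P_b\leq\e$ for every arc $b$ and, for every junction $v$ and a.e.\ $t$,
\begin{equation}\label{Alternative}
\Lambda_v(t)=1\qquad\text{or}\qquad p_b(t)=S_b(t)\ \text{ for some }b\in\Out(v).
\end{equation}
\end{proposition}

\begin{proof}
\step{1}{Fixed point}
Given $(\xi,p,\Lambda)\in\mathcal K$, compute the associated $q$, $u$, $U$, and let $W_v=\max_{b\in\Out(v)}(M_b-P_b)$. Consider the set of all $(\tilde\xi,\tilde p,\tilde\Lambda)\in\mathcal K$ such that:
\begin{itemize}
\item \eqref{J1} and \eqref{Route} hold with $\tilde p$ in place of $p$;
\item $\tilde\xi=w$ whenever $a=(v,w)$ is a two-way arc with $U_a^0(\xi)>U_{\bar a}^0(\xi)$;
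\item at each junction, $\tilde\Lambda_v=1$ a.e.\ on $\{W_v<\e\}$ and $\tilde\Lambda_v=\lambda$ a.e.\ on $\{W_v>\e\}$.
\end{itemize}
This set is non-empty and convex. Along a convergent sequence of triples, the $q_a$ converge weakly-$*$ and $u_v,U_a,W_v$ converge locally uniformly. The conditions are linear or are imposed on sets given by strict inequalities, so the set-valued map has a closed graph. By the Kakutani--Fan--Glicksberg theorem \cite[\S7]{GD}, a map from a compact convex subset of a locally convex space to itself with non-empty convex values and closed graph has a fixed point. We fix one, and note that it is balanced.

\step{2}{The buffers do not overflow}
Let $\mu=\sum_a\mu_a$ and
\[
I_v^j=\{t\geq0:\mu([0,u_v(t)])<jh_*\}.
\]
Each $I_v^j$ is empty or is an interval containing $0$. We have $I_v^0=\emptyset$, and $I_v^J=\R_+$ by Lemma~\ref{LemLabels}. We prove by induction on $j\leq J$ that, for every $v$, the conclusions of the proposition at $v$ and the bound $\Lambda_v\geq\alpha^j$ hold a.e.\ on $I_v^j$. This is trivial at exits.

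Assume it for some $j<J$, and let $v$ be a junction and $b=(v,w)$. For a.e.\ $t\in I_v^{j+1}$ with $p_b(t)>0$, the time $t'=\tau_b(t+\ell_b)$ satisfies $u_w(t')=u_v(t)$ and $Q_b(t')=M_b(t)\geq P_b(t)$. If $Q_b(s)\leq P_b(t)-R_bL_b$, then $\mu_b$ gives mass at least $h_*$ to $(u_w(s),u_v(t)]$, and therefore $s\in I_w^j$. By \eqref{SupplyBound} and $C_b\geq c_0$,
\begin{equation}\label{SupplyStep}
S_b\geq c_0\alpha^j=\bar C\alpha^{j+1}\qquad\text{a.e.\ on }I_v^{j+1}\cap\{p_b>0\}.
\end{equation}
Where $M_b-P_b>\e$, we have $\Lambda_v=\lambda$, hence $p_b\leq\bar C\lambda\leq\bar C\alpha^{j+1}$. On this part of $I_v^{j+1}$ we get $(M_b-P_b)'=p_b-S_b\leq0$. Since $M_b(0)=P_b(0)$, it follows that $M_b-P_b\leq\e$ on $I_v^{j+1}$.

Consequently, for a.e.\ $t\in I_v^{j+1}$ with $\Lambda_v(t)<1$, some $b\in\Out(v)$ satisfies $M_b-P_b=\e$. A Lipschitz function has zero derivative a.e.\ on a level set, so $p_b=P_b'=S_b$, which is \eqref{Alternative}. Moreover $S_b>0$ by \eqref{SupplyBound}, so \eqref{SupplyStep} applies and gives $\bar C\Lambda_v\geq p_b\geq\bar C\alpha^{j+1}$. This completes the induction.
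\end{proof}

\subsection{Strong compactness and removal of the buffers}

\begin{proposition}\label{PropLimit}
There is a balanced triple which satisfies \eqref{J3} and $P_a=M_a$ for every arc $a$.
\end{proposition}

\begin{proof}
Take the triples of Proposition~\ref{PropBuffer} for a sequence $\e_k\to0$, and mark the corresponding objects with a superscript $k$. We extract subsequences finitely many times without relabeling. The triples converge to a balanced triple with $P_a=M_a$. For this limit, Proposition~\ref{PropArc} gives
\begin{equation}\label{LimitBounds}
q_a\leq D_a,\qquad p_a\leq S_a,\qquad S_a\geq c_0\lambda .
\end{equation}
Let $\sigma_a$ and $\chi_a$ be the densities of $\mu_a$ and $\mu_a^1$. By Lemma~\ref{LemLabels}, the functions $p_a^k,q_a^k,\sigma_a^k,\chi_a^k$ are uniformly bounded, vanish after $T$, and converge weakly-$*$ to $p_a,q_a,\sigma_a,\chi_a$. Consider the property
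\begin{itemize}[leftmargin=4em]
\item[$H(t_0)$:] for every vertex $v$, all $a\in\In(v)$, and all $b\in\Out(v)$, we have $q_a^k\to q_a$ and $p_b^k\to p_b$ in $L^1(t_0,\infty)$, and $\sigma_a^k\to\sigma_a$ in $L^1(u_v(t_0),\infty)$.
\end{itemize}
It holds for $t_0\geq T$. We show that $H(t_0+\ell_*)$ implies $H(t_0)$ for $t_0\geq0$. If $v$ is an exit, then $\sigma_a^k=q_a^k=D_a^k$ and $\sigma_a=q_a=D_a$, and we conclude by \eqref{Liminf} and Lemma~\ref{LemOneSided}. So let $v$ be a junction, and set $s_0=u_v(t_0)$.

\step{1}{The labels entering the outgoing arcs}
Let $b=(v,w)$ and $s_b=U_b(t_0+\ell_b)\geq s_0$. Since $U_b^k$ is non-decreasing, $\chi_b^k$ is the restriction of $\sigma_b^k$ to $(U_b^k(\ell_b),\infty)$. As $s_b\geq u_w(t_0+\ell_*)$, the induction hypothesis gives $\chi_b^k\to\chi_b$ in $L^1(s_b,\infty)$.

If $s_0<u_v(t)<s_b$, then $t>t_0$ and $U_b(t+\ell_b)\geq s_b>u_v(t)$. By \eqref{Route} and \eqref{LabelFlow}, $\chi_b=0$ on $(s_0,s_b)$. Non-negative functions converging weakly to zero converge strongly. Hence
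\begin{equation}\label{ChiConv}
\chi_b^k\to\chi_b\quad\text{in }L^1(s_0,\infty)\qquad\text{for all }b\in\Out(v).
\end{equation}

\step{2}{The turning fractions}
We count the agents crossing $v$ in two ways, by time and by label:
\[
Z(t)=\sum_{a\in\In(v)}\int_0^tq_a,\qquad Y(s)=\sum_{a\in\In(v)}\int_0^s\sigma_a=\sum_{b\in\Out(v)}\int_0^s\chi_b .
\]
Since labels have no atoms, $Z=Y\circ u_v$. Let $\beta_b$ and $\pi_a$ be the densities, with values in $[0,1]$, of the images of $p_b\,dt$ and $q_a\,dt$ by $Z$. The function $Z$ is injective outside a $dZ$-null set, so
\begin{equation}\label{Clocks}
p_b=\beta_b(Z)Z',\qquad q_a=\pi_a(Z)Z',\qquad\chi_b=\beta_b(Y)Y',\qquad\sigma_a=\pi_a(Y)Y'.
\end{equation}
Here the last two identities are the images of the first two by $u_v$. The same identities hold for each $k$.

By \eqref{ChiConv}, $(Y^k)'\to Y'$ and $\chi_b^k-\beta_b(Y)(Y^k)'\to0$ in $L^1(s_0,\infty)$. Lemma~\ref{LemClock} applied to $Y^k$ shows that $\beta_b^k\to\beta_b$ in $L^1(z_0,\infty)$, where $z_0=Y(s_0)=Z(t_0)$. Applying the same lemma to $Z^k$, we obtain
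\begin{equation}\label{Turning}
p_b^k-\beta_b(Z)(Z^k)'\to0\qquad\text{in }L^1(t_0,\infty)\text{ and, after extraction, a.e.}
\end{equation}

\step{3}{The total flux}
We claim that $\liminf(Z^k)'(t)\geq Z'(t)$ for a.e.\ $t>t_0$. Fix $t$, call this lower limit $z$, and take a subsequence realizing it along which the same case of \eqref{Alternative} occurs, with the same $b$. If $\Lambda_v^k(t)=1$, then $(Z^k)'=\sum_aD_a^k$, and $z\geq\sum_aD_a\geq Z'$ by \eqref{Liminf}. If $p_b^k(t)=S_b^k(t)$, then \eqref{Turning}, \eqref{Liminf}, and \eqref{LimitBounds} give
\[
\beta_b(Z)\,z\geq S_b\geq\max\{c_0\lambda,\ \beta_b(Z)Z'\}.
\]
Hence $\beta_b(Z)>0$ and $z\geq Z'$. This proves the claim. By Lemma~\ref{LemOneSided}, $(Z^k)'\to Z'$ in $L^1(t_0,\infty)$, and we may assume convergence a.e. By \eqref{Turning}, $p_b^k\to p_b$ in the same sense.

\step{4}{The incoming fluxes}
Split $(t_0,T)$ into finitely many measurable sets according to the order of the ratios $q_a/C_a$. On one of them, number the incoming arcs so that $q_1/C_1\leq q_2/C_2\leq\cdots$. Suppose that $q_a^k\to q_a$ a.e.\ on this set for all $a<i$. Then
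\[
\Lambda_v^k\sum_{a\geq i}C_a\geq\sum_{a\geq i}q_a^k\longrightarrow\sum_{a\geq i}q_a\geq\frac{q_i}{C_i}\sum_{a\geq i}C_a ,
\]
so that $\liminf C_i\Lambda_v^k\geq q_i$. Also $\liminf D_i^k\geq D_i\geq q_i$. Since $q_i^k=\min\{D_i^k,C_i\Lambda_v^k\}$, Lemma~\ref{LemOneSided} shows that $q_i^k\to q_i$ in $L^1$ of this set, and a.e.\ after extraction. By induction on $i$, all the $q_a^k$ converge in $L^1(t_0,\infty)$.

We now run Step~2 backward. Lemma~\ref{LemClock} for $Z^k$ gives $\pi_a^k\to\pi_a$ in $L^1(z_0,\infty)$. The same lemma for $Y^k$, together with \eqref{Clocks} and the strong convergence of $(Y^k)'$, gives $\sigma_a^k\to\sigma_a$ in $L^1(s_0,\infty)$. This proves $H(t_0)$.

\step{5}{The junction condition}
After finitely many steps we reach $H(0)$, and we may assume that all $p_b^k$ and $q_a^k$ converge a.e. For a.e.\ $t$ such that $q_a(t)<D_a(t)$ for some $a\in\In(v)$, \eqref{Liminf} gives $q_a^k(t)<D_a^k(t)$, hence $\Lambda_v^k(t)<1$, for large $k$. By \eqref{Alternative}, some $b\in\Out(v)$ satisfies $p_b^k(t)=S_b^k(t)$ infinitely often. Then $p_b(t)\geq S_b(t)$ by \eqref{Liminf}, and \eqref{LimitBounds} yields \eqref{J3}.
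\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmNetwork}]
Let $(\rho_a)$ be the densities associated with the triple of Proposition~\ref{PropLimit}. They are entropy solutions with the right initial data, and they satisfy (E2). Proposition~\ref{PropArc}(iii) bounds $\kappa(\rho_a)$ from below. By Lemma~\ref{LemLabels} and $Q_a\circ\tau_a=\rk_a$, we have $M_a=Q_a$, that is, $\rho_a=0$, after time $T$.

\step{1}{Trajectories}
Distribute agents according to $\rho_0$, assign them to arcs according to $\xi$, and let them follow the curves $X_n$ of Proposition~\ref{PropPaths}. An agent reaching a junction $v$ at time $t$ picks $b\in\Out(v)$ with probability proportional to $p_b(t)$, and follows the curve of rank $M_b(t)$ on $b$. Agents leaving an arc before time $(j+1)\ell_*$ were on it initially or entered it before time $j\ell_*$. By induction on $j$, using \eqref{J1} and $(\tau_a)_\#(d\rk_a)=dQ_a$, the entrance and exit times on $a$ are distributed as $p_a\,dt$ and $q_a\,dt$. The density of agents on $a$ is therefore $\rho_a$. Let $\Pi$ be the distribution of the trajectories. By \eqref{Route}, almost every agent keeps its label at each junction, so its exit time is its initial label.

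\step{2}{Opposite flows do not meet}
Consider an agent on $a=(v,w)$ and an agent on $\bar a$ which are at the same interior point at time $t$, with labels $s$ and $\bar s$. If the first entered $a$ at a time $t_1\leq t$ and the second reaches $v$ at a time $t_2\geq t$, then $s=u_v(t_1)\leq u_v(t_2)=\bar s$. Otherwise the first has been on $a$ since time $0$. The meeting point then lies strictly between $\xi$ and $w$, so the second agent entered $\bar a$ through $w$, and \eqref{Split} gives $s\leq U_a^0(\xi)\leq U_{\bar a}^0(\xi)\leq\bar s$. By symmetry, $s=\bar s$.

The label of the agent of rank $n$ on $a$ is $\Theta_a(n)$ for a.e.\ $n$, where $\Theta_a$ is the quantile function of $\mu_a$. By Lemma~\ref{LemLabels}, $\Theta_a(n)-n/\bar C$ is non-decreasing. For fixed $t$, the labels on $a$ and on $\bar a$ are thus strictly monotone along the edge, in opposite directions, and they agree at one point at most. Hence $\rho_a\rho_{\bar a}=0$ a.e. This proves (E1). As $\rho_*\leq\rho$ a.e., it also shows that almost every trajectory is admissible.

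\step{3}{Optimality}
Let $\gamma$ be an admissible curve starting at time $0$ from an interior point $x$ of an edge. Since $(\rho_a)_*\leq\rho_*$, Proposition~\ref{PropPaths}(ii) applies to $\gamma$ on every arc. At the first vertex $w$ which it visits, at a time $t$ and through an arc $a$, we get $u_w(t)\geq U_a^0(x)$. If it later crosses an arc $b=(v,w)$ between times $t_1$ and $t_2$, then $u_w(t_2)\geq U_b(t_1+\ell_b)\geq u_v(t_1)$. Waiting at $v$ or returning to $v$ does not decrease $u_v$. So the exit time of $\gamma$ is at least the minimum of $U_a^0(x)$ over the arcs of the initial edge. By \eqref{Split} and the monotonicity of the $U_a$, this minimum is attained by the arc assigned to $x$. Together with Step~1, this proves (E3).

\step{4}{The equations}
Final parts of optimal curves are optimal, so $u=t+\varphi$ equals $\Theta_a(N_a)$ a.e.\ on $\{\rho_a>0\}$. At a.e.\ point $z$ of this set, $N_a$ is differentiable and $\Theta_a$ is differentiable at $N_a(z)$. By semiconcavity, $\rho_a>0$ a.e.\ near $z$. Since $\kappa(\rho)\geq c$, the function $u$ is non-decreasing along an open cone of directions. Its value at any point near $z$ therefore lies between values of $\Theta_a(N_a)$ at arbitrarily close points. So $u$ is differentiable at $z$, and
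\[
(\partial_tu,\partial_xu)=\Theta_a'\,(f(\rho),-\rho),\qquad\Theta_a'\geq1/\bar C .
\]
This gives the second equation of \eqref{MFG0}. It also shows that the direction of $a$ is that of $-\partial_x\varphi$, and the first equation follows by adding the conservation laws of the arcs of the edge.
\end{proof}

\section{Uniqueness and vanishing viscosity on an interval}\label{SecViscosity}

We now take $\Omega=(0,L)$, seen as a two-way edge whose endpoints are both exits. We extend $\kappa$ by zero beyond $R$, and set $c=\kappa(\bar r)$ and $m=\int\rho_0$, which we assume to be positive. The functions \eqref{LaxHopf} which correspond to the whole crowd walking to the right or to the left are
\[
N^+(t,x)=\min\Big\{m,\min_{y}\big(N_0(y)+g(t,x-y)\big)\Big\},\quad
N^-(t,x)=\max\Big\{0,\max_{y}\big(N_0(y)-g(t,y-x)\big)\Big\},
\]
where $y$ ranges over $[0,L]$ and ranks are counted from the right in both cases. Note that $N^-\leq N_0\leq N^+$. For $n^*\in[0,m]$, the \emph{flow split at $n^*$} is given by
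\begin{equation}\label{Median}
N=\max\{N^-,\min\{n^*,N^+\}\},\qquad\rho=-\partial_xN .
\end{equation}
Ranks below $n^*$ go to the right and the others to the left, and $\rho\leq\bar r$ by Proposition~\ref{PropArc}(iii) with $\lambda=1$. We denote by $\Theta(n)$ the first time at which $N(\cdot,L)$ or $N(\cdot,0)$ takes the value $n$.

The function $N^+(\cdot,L)$ rises from $0$ to $m$, while $N^-(\cdot,0)$ falls from $m$ to $0$. Let $\bar T$ be the first time at which they meet, and
\[
\bar n=N^+(\bar T,L)=N^-(\bar T,0).
\]

Solutions of \eqref{MFGnu} are understood as in \cite[Definition~4.1]{DMS}. That is, $\varphi$ is a bounded weak solution of the second equation, and $\rho$ is a weak solution of $\partial_t\rho-\nu\partial_{xx}\rho+\partial_x(\rho V)=0$ for some $V$ with $|V|\leq\kappa(\rho)$ and $V\partial_x\varphi=-\kappa(\rho)|\partial_x\varphi|$.

\begin{theorem}\label{ThmViscosity}
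Let $0\leq\rho_0\leq\bar r$. The flow $\rho$ split at $\bar n$ is the only entropy equilibrium on $(0,L)$. System \eqref{MFGnu} has a solution for every $\nu>0$, and any family $(\rho^\nu,\varphi^\nu)$ of solutions satisfies
\[
\int_0^\infty\!\!\int_0^L\big(|\rho^\nu-\rho|+\rho\,|\varphi^\nu-\varphi|\big)\,dx\,dt\longrightarrow0\qquad\text{as }\nu\to0,
\]
where $\varphi$ is the value function associated with $\rho$.
\end{theorem}

Both uniqueness and convergence rely on the following criterion.

\begin{lemma}\label{LemSplit}
Consider the flow split at $n^*$. Suppose that there is a locally bounded function $u$ such that, with derivatives taken in the sense of distributions,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\partial_tu\geq0$ and $u\leq t+\min\{x,L-x\}/c$;
\item $\partial_tu\pm\kappa_0\partial_xu\geq0$ in every open set where $\rho=0$ a.e.;
\item $u=\Theta(N)$ a.e.\ on $\{\rho>0\}$.
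\end{enumerate}
Then $n^*=\bar n$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $n^*<n_1<\bar n$. We show that the last agents going to the left would do better by going to the right. On $(n^*,n_1)$ we have $\Theta\geq\Theta(n_1)>\bar T$. Let $\xi>0$ be the smallest point with $N_0(\xi)=n^*$, and let $X(t)=\max\{x\in[0,L]:N^+(t,x)\geq n^*\}\geq\xi$. This curve is $\kappa_0$-Lipschitz. Since $N^+(\bar T,L)>n^*$, we have $X(t)=L$ for $t\geq\bar T$, and $g(\bar T,L-\xi)>0$, that is, $L-\xi<\kappa_0\bar T$. The agents going to the left have speed at least $c$, so $\rho=0$ in the open set
\[
\mathcal O=\{(t,x):t>0,\ (\xi-ct)_+<x<X(t)\}.
\]
Let $\eta>0$ be small and $t_1=2\eta/c$. By the choice of $\xi$ and (c), there is a Lebesgue point $(t_0,x_0)$ of $u$ with $0<t_0<t_1$, $\xi-\eta<x_0<\xi$, and $u(t_0,x_0)\geq\Theta(n_1)$. The curve
\[
\gamma(t)=\min\{\xi+\kappa_0(t-t_1)_+,X(t)\}-(\xi-x_0)
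\]
stays at $x_0$ until $t_1$. It then runs in $\mathcal O$ with speed at most $\kappa_0$, and it is within $\eta$ of $L$ at time $t_1+\bar T$. By (a) and (b), mollifications of $u$ at small scales are non-decreasing along $\gamma$ on $[t_0,t_1+\bar T]$. We get $\Theta(n_1)\leq\bar T+3\eta/c$, which is false for small $\eta$.
\end{proof}

The next lemma provides estimates which do not depend on $\nu$. We use It\^o's formula for functions whose derivatives $\partial_t$, $\partial_x$, $\partial_{xx}$ are in $L^2$, which is valid for non-degenerate one-dimensional diffusions with bounded drift \cite[Section~2.10]{Kry}.

\begin{lemma}\label{LemViscous}
Let $(\rho,\varphi)$ solve \eqref{MFGnu}, and let $u=t+\varphi$. There is a continuous curve $\xi(t)\in(0,L)$ such that $\partial_xu>0$ for $0<x<\xi(t)$ and $\partial_xu<0$ for $\xi(t)<x<L$, for all $t>0$. Moreover,
\begin{equation}\label{ViscousBounds}
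0\leq\rho\leq\bar r,\qquad\nu\int_0^\infty\!\!\int_0^L|\partial_x\rho|^2\leq\frac{L\bar r^2}{2},\qquad0\leq\varphi\leq\frac{\min\{x,L-x\}}{c}.
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ solves $\partial_tu+\nu\partial_{xx}u+V\partial_xu=0$, with $V$ bounded. By parabolic regularity, $\partial_tu$ and $\partial_{xx}u$ are in every $L^p$, $p<\infty$, on bounded time intervals, and $u$, $\partial_xu$ are continuous. As $\varphi$ is bounded, It\^o's formula shows that $u(t,x)$ is the expected exit time of the diffusion with drift $V$ started at $(t,x)$. In particular $\varphi>0$ in $\Omega$.

We first prove that $u(t_0,\cdot)$ is quasi-concave. Otherwise there are $x_1<x_2<x_3$ and $s$ with $u(t_0,x_2)<s<\min\{u(t_0,x_1),u(t_0,x_3)\}$. In the rectangle $[t_0,s]\times[0,L]$, we have $u\leq s$ on the lateral sides and $u\geq s$ on the side $t=s$. By the maximum principle, the components of $\{u>s\}$ containing $(t_0,x_1)$ and $(t_0,x_3)$ reach the side $t=s$. Likewise, the component of $\{u<s\}$ containing $(t_0,x_2)$ reaches a lateral side. It must then cross one of the first two, which is absurd.

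We use next the space-like unique continuation theorem \cite{EFV}: if $|\partial_th+\nu\partial_{xx}h|\leq K(|h|+|\partial_xh|)$ on $[t_0,t_1)\times\Omega$ and $h(t_0,\cdot)$ vanishes on an interval, then $h(t_0,\cdot)=0$ in $\Omega$. Hence $u(t,\cdot)$ is constant on no interval. It thus has a unique maximum point $\xi(t)$, which depends continuously on $t$. On either side of this curve, $w=\partial_xu$ has a sign and solves $\partial_tw+\nu\partial_{xx}w+\partial_x(Vw)=0$. If $w$ vanished at an interior point of one of these two regions, Harnack's inequality \cite{AS} would make it vanish on an open set, which is impossible.

Therefore $\rho V=bf(\rho)$ a.e., where $b=\sign(x-\xi(t))$. For $k\geq0$ let $G_k(r)=\int_k^{\max\{r,k\}}f$. Testing the equation for $\rho$ with $(\rho-k)_+$ gives
\[
\frac12\frac{d}{dt}\int(\rho-k)_+^2+\nu\int|\partial_x(\rho-k)_+|^2=\int b\,\partial_xG_k(\rho)=-2G_k(\rho(t,\xi(t)))\leq0 .
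\]
The choices $k=\bar r$ and $k=0$ give the first two bounds. Now $\kappa(\rho)\geq c$, so $u$ is a submartingale along the diffusions with constant drifts $c$ and $-c$. Their mean times to exit are at most $(L-x)/c$ and $x/c$, which gives the last bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmViscosity}]
\step{1}{Uniqueness}
An entropy equilibrium exists by Theorem~\ref{ThmNetwork}. Take any one, and let $\rho^+$ and $\rho^-$ be the densities of its two arcs. Since the inflows vanish and $\rho^+\rho^-=0$,
\[
\frac{d}{dt}\iint_{x<y}\rho^+(t,x)\rho^-(t,y)\,dx\,dy=-\int\big(f(\rho^+)\rho^-+\rho^+f(\rho^-)\big)\,dx=0 .
\]
The double integral tends to $0$ as $t\to\infty$ by (E3), so it vanishes at $t=0$. Thus $\rho_0$ is split at a point, with $\rho^+$ on its right and $\rho^-$ on its left. Each arc has zero inflow and a trace at most $\hat r$ at its exit. The boundary terms in Kruzhkov's $L^1$ estimate then have the right sign, so $\rho^\pm$ are determined by their initial data, and the equilibrium is the flow split at some $n^*$.

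Almost every curve in (E3) keeps $N$ constant and leaves at time $\Theta(N)$. By optimality, $u=t+\varphi$ satisfies (c) of Lemma~\ref{LemSplit}. It satisfies (a) and (b) because it is non-decreasing along admissible curves. Hence $n^*=\bar n$.

\step{2}{Existence for $\nu>0$}
By \cite[Theorem~4.2]{DMS}, system \eqref{MFGnu} has a solution whenever the speed is continuous, bounded, and positive. We apply this to $r\mapsto\kappa(\min\{r_+,\bar r\})$. The proof of $\rho\leq\bar r$ in Lemma~\ref{LemViscous} applies to this speed, so we obtain a solution for $\kappa$.

From now on we take any solutions along a sequence $\nu\to0$, and write $u^\nu$, $\xi^\nu$, $b^\nu$ as in Lemma~\ref{LemViscous}. It suffices to prove convergence along a subsequence. Constants $K$ do not depend on $\nu$.

\step{3}{Agents keep their ranks}
Let $dX_t=V^\nu\,dt+\sqrt{2\nu}\,dW_t$, where $W$ is a Brownian motion and $X_0$ has density $\rho_0/m$. We stop $X$ at its exit time $\tau$. By uniqueness for the Fokker--Planck equation, $X_t$ has density $\rho^\nu/m$ in $\Omega$. By \eqref{ViscousBounds} and the Markov property, $\E\tau^2\leq K$. The function $N^\nu(t,x)=m\,\PP(X_t>x)$, extended by continuity from $\Omega$ to $[0,L]$, satisfies
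\[
\partial_xN^\nu=-\rho^\nu,\qquad\partial_tN^\nu=b^\nu f(\rho^\nu)+\nu\partial_{xx}N^\nu .
\]
By \eqref{ViscousBounds}, we may assume that $N^\nu\to N$ locally uniformly, and that $m\,\PP(X_\tau=L)\to n^*$. By concavity of $f$, the density $\rho=-\partial_xN$ satisfies $|\partial_tN|\leq f(\rho)$. As $t\to\infty$, $N(t,L)$ increases and $N(t,0)$ decreases to $n^*$, because the exit times are tight. We define $\Theta$ from $N$ as before. It is strictly monotone on $(0,n^*)$ and on $(n^*,m)$.

The initial rank $n_0=N_0(X_0)$ is uniform on $(0,m)$. Before $\tau$, It\^o's formula gives
\[
dN^\nu(t,X_t)=-2\nu\,\partial_x\rho^\nu\,dt-\sqrt{2\nu}\,\rho^\nu\,dW_t .
\]
Since $\iint(\rho^\nu)^2\leq\bar rm\,\E\tau$, the Cauchy--Schwarz and Doob inequalities yield
\begin{equation}\label{Rank}
\E\sup_t|N^\nu(t\wedge\tau,X_t)-n_0|\leq\frac{2\nu}{m}\iint\rho^\nu|\partial_x\rho^\nu|+K\sqrt\nu\leq K\sqrt\nu .
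\end{equation}
Use this at $t=\tau$. With probability tending to $1$, the agent leaves through $L$ if and only if $n_0<n^*$. Moreover $\tau-\Theta(n_0)\to0$ in probability, since the boundary values of $N$ take all but countably many values at most once. By uniform integrability, the convergence holds in $L^1$. As $u^\nu(t\wedge\tau,X_t)$ is the conditional expectation of $\tau$, Doob's inequality gives
\begin{equation}\label{Label}
\sup_t|u^\nu(t\wedge\tau,X_t)-\Theta(n_0)|\to0\qquad\text{in probability.}
\end{equation}

\step{4}{Agents do not turn back}
We may assume that $\max u^\nu(0,\cdot)\to s^*$. By \eqref{Label}, $\Theta(n_0)\leq s^*$ almost surely, and the inequality is strict because $\Theta(n_0)$ has no atoms. By the maximum principle, $u^\nu(t,\xi^\nu(t))=\max u^\nu(t,\cdot)$ is non-decreasing in $t$. So \eqref{Label} shows that, with probability tending to $1$, the agent never touches the curve $\xi^\nu$. It then stays on the side through which it leaves. Consequently,
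\begin{equation}\label{TurningRank}
\sup_t|N^\nu(t,\xi^\nu(t))-n^*|\to0 .
\end{equation}

\step{5}{The limit is a split flow}
Integrating $|\partial_tN|\leq f(\rho)$ along segments gives $N^-\leq N\leq N^+$. Let us prove that $N\geq\min\{n^*,N^+\}$. The latter function is defined for all $x\in\R$ and solves $\partial_tN=f(-\partial_xN)$ a.e. Given $\eta>0$, let $\psi\leq n^*$ be a mollification of it at uniform distance at most $\eta$. Then $-\partial_x\psi\in[0,R]$, and $\partial_t\psi\leq f(-\partial_x\psi)$ by Jensen's inequality. Set
\[
z=\psi-\eta-\nu t\|\partial_{xx}\psi\|_\infty-N^\nu .
\]
For small $\nu$, \eqref{TurningRank} shows that $x>\xi^\nu(t)$ on $\{z>0\}$. On this set, therefore, $\partial_tz\leq\nu\partial_{xx}z+K|\partial_xz|$. We have $z\leq0$ at $t=0$ and at $x=0$, and $\partial_xz=\partial_x\psi\leq0$ at $x=L$. Testing with $z_+$ and using Gronwall's lemma gives $z\leq0$, and the claim follows. Symmetrically, $N\leq\max\{n^*,N^-\}$. Hence $N$ is given by \eqref{Median}.

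On compact subsets of $\{N<n^*\}$ we have $b^\nu=1$ for small $\nu$. So $\rho^\nu\to\rho$ and $f(\rho^\nu)\to\partial_tN=f(\rho)$ weakly there, and uniform concavity makes the convergence strong. The same holds on $\{N>n^*\}$. On $\{N=n^*\}$ we have $\rho=0$ a.e., and convergence is strong because $\rho^\nu\geq0$. Since $\E\tau^2\leq K$ controls large times, $\rho^\nu\to\rho$ in $L^1(\R_+\times\Omega)$.

\step{6}{The limit is the equilibrium}
Let $u$ be a local weak-$*$ limit of $u^\nu$. We check the hypotheses of Lemma~\ref{LemSplit}. Property (a) follows from the equation and \eqref{ViscousBounds}. Since $\Theta$ is continuous a.e., \eqref{Rank} and \eqref{Label} give $\int\rho^\nu\min\{1,|u^\nu-\Theta(N)|\}\,dx\to0$ for each $t$. With Step~5, it follows that
\begin{equation}\label{ValueConv}
\iint\rho\,|u^\nu-\Theta(N)|\to0,
\end{equation}
which proves (c).

For (b), we must rule out that $\partial_xu^\nu$ concentrates on a small set where $\rho^\nu$ is not small. Let $\phi\geq0$ be a test function supported in an open set where $\rho=0$. Put $e(r)=r^2/2$, $G(r)=\int_0^rf$, and $\Phi(r)=rf(r)-G(r)$. Multiplying the equation for $\rho^\nu$ by $\rho^\nu$, we find
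\[
\partial_te(\rho^\nu)+\partial_x(b^\nu\Phi(\rho^\nu))-\nu\partial_{xx}e(\rho^\nu)=-\mathfrak m^\nu,\qquad\mathfrak m^\nu=\nu|\partial_x\rho^\nu|^2+2G(\rho^\nu)\delta_{x=\xi^\nu(t)}\geq0 .
\]
Testing with $\phi$ shows that $\int\phi\,d\mathfrak m^\nu\to0$. We now test with $\phi u^\nu$, and use $\partial_tu^\nu+\nu\partial_{xx}u^\nu=\kappa(\rho^\nu)|\partial_xu^\nu|$ and $b^\nu\partial_xu^\nu=-|\partial_xu^\nu|$. Omitting the argument $\rho^\nu$, we obtain
\[
\iint\phi\,(e\kappa-\Phi)|\partial_xu^\nu|=\int\phi u^\nu d\mathfrak m^\nu-\iint u^\nu\big(e\,\partial_t\phi+b^\nu\Phi\,\partial_x\phi+\nu e\,\partial_{xx}\phi\big)-2\nu\iint e\,\partial_x\phi\,\partial_xu^\nu .
\]
By Lemma~\ref{LemViscous}, $\int|\partial_xu^\nu|\,dx\leq L/c$, so the right-hand side tends to $0$. Moreover
\[
(e\kappa-\Phi)(r)=G(r)-\tfrac12rf(r)\geq\tfrac1{12}r^3\min|f''| .
\]
H\"older's inequality then gives $\iint\phi\,\rho^\nu|\partial_xu^\nu|\to0$. Since
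\[
\partial_tu^\nu+\nu\partial_{xx}u^\nu\pm\kappa_0\partial_xu^\nu\geq-K\rho^\nu|\partial_xu^\nu|,
\]
property (b) follows. By Lemma~\ref{LemSplit}, $n^*=\bar n$, so $\rho$ is the entropy equilibrium. By Step~1, $\Theta(N)=t+\varphi$ a.e.\ on $\{\rho>0\}$, and \eqref{ValueConv} is the announced convergence of $\varphi^\nu$.
\end{proof}

\begin{remark}
Any motion of the crowd which respects the speed limit satisfies $N^-\leq N\leq N^+$, as in Step~5. The mass left in $\Omega$ at time $t$ is then at least $(N^-(t,0)-N^+(t,L))_+$, and the equilibrium attains this bound for every $t$. On an interval, the equilibrium selected by the noise therefore evacuates the crowd as fast as a central planner could.
\end{remark}

\end{document}
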